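\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{notation}{Notation}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\C}{\mathbf C}
\newcommand{\Q}{\mathbf Q}
\newcommand{\DD}{\mathbf D}
\newcommand{\fm}{\mathfrak m}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\DR}{\operatorname{DR}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\Der}{\operatorname{Der}}
\newenvironment{proof}[1][Proof]
 {\par\noindent{\bf #1:} }{\hfill$\square$\par\medskip}

\title{The generating level of a strongly Koszul free divisor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
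\maketitle

\section*{Introduction}

Let $X$ be a complex manifold of dimension $n$, let $D\subset X$ be a reduced
hypersurface, and let $f$ be an equation of $D$ near a point $x\in D$. All our
statements are local at $x$. The sheaf $\cO_X(*D)$ of meromorphic functions with
poles on $D$ carries M.~Saito's Hodge filtration
$$F_k\cO_X(*D)=I_k(D)\,f^{-k-1},\qquad k\geq 0,$$
where the $I_k(D)$ are the Hodge ideals of Musta\c t\u a and Popa \cite{MP1}.
This filtration is \emph{generated at level $k$} if
$$F_p\cD_X\cdot F_k\cO_X(*D)=F_{k+p}\cO_X(*D)\qquad\text{for all }p\geq0 .$$
The least such $k$ is the \emph{generating level} of $D$ at $x$. Beyond it, each
Hodge ideal is obtained from the previous one by differentiation.

Let $\pi:Y\to X$ be a projective log resolution of $(X,D)$ which is an
isomorphism over $U=X\setminus D$, and let $E=\pi^{-1}(D)_{\rm red}$. By
\cite{MP1}, generation at level $k$ is equivalent to the vanishing of
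$R^q\pi_*\Omega_Y^{n-q}(\log E)$ for all $q>k$.

The Bernstein--Sato polynomial $b_f(s)=\prod_i(s+\alpha_i)$ is the monic
polynomial of least degree such that $b_f(s)f^s\in\cD_{X,x}[s]f^{s+1}$. The
$\alpha_i$, which we repeat according to multiplicity, are positive rational
numbers \cite{K}. Suppose $D$ singular, and let $-\tilde\alpha$ be the largest
root of $b_f(s)/(s+1)$. Then the generating level is at most
$n-1-\lceil\tilde\alpha\rceil$ \cite{MP2}, with equality for quasi-homogeneous
isolated singularities \cite{S3}.

The divisor $D$ is \emph{free} if the module $\Der(-\log D)$ of vector fields
$\delta$ with $\delta(f)\in(f)$ is free. It is of \emph{linear Jacobian type} if
the symmetric algebra and the Rees algebra of the ideal
$(f,\partial_1f,\dots,\partial_nf)$ coincide. Divisors with both properties are
the \emph{strongly Koszul} free divisors \cite{N}. They include all locally
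quasi-homogeneous free divisors \cite{CN1}. For strongly Koszul free divisors,
Narv\'aez Macarro \cite{N} proved that $b_f(s)=\pm b_f(-s-2)$. The number of
roots in $(-1,0)$ is therefore
$$r=\tfrac12\bigl(\deg b_f-\operatorname{mult}_{-1}b_f\bigr).$$
The symmetry also forces $\tilde\alpha\leq1$, so the bound of \cite{MP2} gives
only $n-2$.

Casta\~no Dom\'\i nguez, Narv\'aez Macarro and Sevenheck \cite{CNS} described the
Hodge filtration of these divisors and conjectured that it is generated at level
$r$. Their description was extended by Bath and Dakin \cite{BD}, who also bound
the first step containing $f^{-1}$; see \cite{Da} as well. From these works one
knows that $F_r\cO_X(*D)$ generates $\cO_X(*D)$ as a $\cD_X$-module. For a
general Hodge module such a statement does not bound the generating level: a
simple module is generated by its first nonzero step, whereas its Hodge
filtration need not be.

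We prove the conjecture here in a stronger form, which covers logarithmic forms
of every degree.

\begin{theorem}\label{tfree}
Let $D$ be a strongly Koszul free divisor. Let $k$ be an integer such that
$f^{-1}\in F_k\cO_X(*D)_x$; the integer $k=r$ always has this property. Then
$$R^q\pi_*\Omega_Y^j(\log E)_x=0\qquad\text{for all }q>k\text{ and all }j .$$
In particular, the Hodge filtration of $\cO_X(*D)$ is generated at level $r$.
\end{theorem}

Freeness can be dropped if one counts the roots on the other side of $-1$.

\begin{theorem}\label{tlin}
Let $D$ be any divisor of linear Jacobian type, and put
$\rho=\sum_i(\lceil\alpha_i\rceil-1)$. Then
$R^q\pi_*\Omega_Y^j(\log E)_x=0$ for all $q>\rho$ and all $j$. In particular, the
Hodge filtration of $\cO_X(*D)$ is generated at level $\rho$.
\end{theorem}

Both theorems come from an inequality valid for every mixed Hodge module
(Proposition \ref{pmain}). It turns a lower bound for the order of vanishing at
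$x$ of the sections of the dual module into an upper bound for the generating
level.

\medskip\noindent
Example 1 (binary cubics): Let $f$ be the product of the discriminants of $k$
independent binary cubic forms, so that $n=4k$. Then $r=k$, and the generating
level at the origin is exactly $k$. The bound of \cite{MP2} is $4k-2$. More
generally, Theorem \ref{tfree} is sharp for every strongly Koszul reductive
linear free divisor (Proposition \ref{psharp}).

\medskip\noindent
Example 2 (quadric cones): Let $f=x_1^2+\dots+x_{2m}^2$ with $m\geq2$. This
divisor is of linear Jacobian type and is not free. Here $b_f=(s+1)(s+m)$, so
$\rho=m-1$. By \cite{S3}, this is the exact generating level.

\section{Complements on the regularity of Hodge modules}

In this section $\cD$-modules are right modules, and we use the conventions of
\cite{S1,S2}. A mixed Hodge module and its filtered $\cD$-module are denoted by
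the same letter. Thus $\Q_X[n]$ is $\omega_X$, with $\Gr^F_p\neq0$ only for
$p=-n$, and $F_p(M(a))=F_{p-a}M$. Morphisms of mixed Hodge modules are strict for
$F$. We write $\DD$ for duality and $\fm$ for the maximal ideal of $x$.

In local coordinates, $\Gr^F\DR(M)$ is the Koszul complex of the symbols
$\xi_1,\dots,\xi_n$ acting on $\Gr^FM$. The term of $\Gr^F_p\DR(M)$ in degree
$-i$ is $\Gr^F_{p-i}M\otimes\Lambda^i\C^n$.

\begin{definition}
The regularity of $M$ at $x$ is
$$\reg_xM=\sup\{\,p-i\ ;\ \mathcal H^{-i}\Gr^F_p\DR(M)_x\neq0\,\}.$$
The same formula defines $\reg K$ for any graded complex $K=\bigoplus_pK_p$.
\end{definition}

The regularity of an extension is at most the larger of the regularities of its
two ends. If $M$ is supported at $x$, it is the direct image of a mixed Hodge
structure $H$, which consists of the sections killed by $\fm$. In this case
$\reg_xM$ is the largest $p$ with $\Gr^F_pH\neq0$.

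Let $Z$ be a submanifold defined by coordinates $z_1,\dots,z_l$, and put
$\theta=\sum z_i\partial_{z_i}$. We index the Kashiwara--Malgrange filtration
along $Z$ decreasingly, so that $\theta+\chi$ is nilpotent on $\Gr^\chi_VM$. It
is exhaustive and indexed by a discrete subset of $\Q$. Each $z_i$ raises the
index by one, and each $\partial_{z_i}$ lowers it by one. We need two cases.

\medskip\noindent
{\it Along a hypersurface $t=0$.} We write $V_t^\chi$ and $\Gr_t^\chi$, and give
them the filtration induced by $F$. The following facts are in
\cite[3.2, 5.1, 5.2]{S1} and \cite[\S2]{S2}.
\begin{itemize}
\item[(a)] The map $t:F_pV_t^\chi M\to F_pV_t^{\chi+1}M$ is bijective for
$\chi>0$. The map $\partial_t:F_p\Gr_t^\chi M\to F_{p+1}\Gr_t^{\chi-1}M$ is
bijective for $\chi<1$.
\item[(b)] The vanishing and nearby cycles are the mixed Hodge modules
$$\phi_1M=\Gr_t^0M,\qquad \psi_1M(-1)=\Gr^1_tM,\qquad
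\psi_{\neq1}M(-1)=\bigoplus_{0<\beta<1}\Gr_t^\beta M .$$
Up to sign, $\partial_t$ and $t$ induce the morphisms
${\rm can}:\psi_1M\to\phi_1M$ and ${\rm var}:\phi_1M\to\psi_1M(-1)$.
\item[(c)] The duals of these three modules are $\phi_1\DD M$, $\psi_1\DD M$ and
$\psi_{\neq1}\DD M$. Duality exchanges ${\rm var}$ and ${\rm can}$ up to sign.
\end{itemize}

\noindent
{\it Along the point $x$.} We write $V_x^\chi$ and $\Gr^\chi_x$. For example,
$V_x^n\omega_X=\omega_X$. The specialization $\Sp M$ is obtained by pulling $M$
back to $X\times\C^*$ and taking nearby cycles on the deformation to the normal
cone. See \cite[2.30]{S2}, \cite[1.3]{BMS} and \cite{CD}.
\begin{itemize}
\item[(d)] The functor $\Sp$ is exact, with values in mixed Hodge modules on
$T_xX$. The filtered module $\Sp M$ comes from $\bigoplus_\chi\Gr_x^\chi M$, with
the filtration induced by $F$. One has $\DD\Sp M\simeq\Sp\DD M$: the Tate twists
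coming from the pullback and from (c) cancel.
\item[(e)] For fixed $p$ and large $\chi$, one has
$F_pV_x^{\chi+1}M=(F_pV_x^\chi M)\,\fm$. This expresses the coherence of the
sheaves $F_pV^\chi$ on the deformation space.
\end{itemize}

\begin{lemma}\label{lhyp}
Let $(x_1,\dots,x_{n-1},t)$ be coordinates centered at $x$, and let $M$ be a
mixed Hodge module. Put $M'=\operatorname{coker}({\rm var})$. Suppose that, for
$0\leq\beta<1$, the module $\Gr_t^\beta M$ is supported at $x$ and has regularity
at most $c$. If $\reg_xM'\leq c$, then $\reg_xM\leq c$.
\end{lemma}

\begin{proof}
We work with stalks at $x$. For a subquotient $L$ of the filtration $V_t$, let
$K(L)$ be the Koszul complex of $\xi_1,\dots,\xi_{n-1}$ on $\Gr^FL$. For
$L=\Gr_t^\beta M$, this is the graded de Rham complex of $L$ on $\{t=0\}$.

The image of ${\rm var}$ is a quotient of $\Gr_t^0M$, which is supported at $x$.
Its regularity is therefore at most $c$. Since $\Gr_t^1M$ is an extension of $M'$
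by this image, $\reg K(\Gr^1_tM)\leq c$. For $0<\beta<1$, (a) gives a filtered
isomorphism $\Gr_t^\beta M\simeq\Gr_t^{\beta+1}M$. Hence
$$\reg K(V_t^1M/V_t^2M)\leq c .$$

By (a) again, we have an exact sequence
$$0\longrightarrow K(V_t^1M)\stackrel{t}{\longrightarrow}K(V_t^1M)
\longrightarrow K(V_t^1M/V_t^2M)\longrightarrow0 .$$
So $t$ is surjective on $H^{-i}K(V_t^1M)_p$ when $p-i>c$. This is a finitely
generated $\cO_{X,x}$-module, and it vanishes by Nakayama's lemma. Thus
$\reg K(V_t^1M)\leq c$. The hypothesis on the $\Gr_t^\beta M$ then gives
$\reg K(V_t^0M)\leq c$.

Finally, $\Gr_p^F\DR(M)$ is the cone of the map $K(M)_{p-1}\to K(M)_p$ induced by
$\partial_t$. By the second part of (a), $\partial_t$ induces a bijection
$$\Gr^F_{p-1}(M/V_t^1M)\longrightarrow\Gr_p^F(M/V_t^0M).$$
Hence $\Gr_p^F\DR(M)$ is quasi-isomorphic to the cone of
$K(V_t^1M)_{p-1}\to K(V_t^0M)_p$. We obtain an exact sequence
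$$H^{-i}K(V_t^0M)_p\longrightarrow H^{-i}\Gr_p^F\DR(M)\longrightarrow
H^{-(i-1)}K(V_t^1M)_{p-1},$$
whose two ends vanish for $p-i>c$.
\end{proof}

\begin{lemma}\label{lsp}
For every mixed Hodge module $M$, we have $\reg_xM\leq\reg_0\Sp M$.
\end{lemma}

\begin{proof}
Let $K=\Gr_p^F\DR(M)_x$. Filter it by letting $V^\chi K^{-i}$ be the image of
$F_{p-i}V_x^{\chi+i}M\otimes\Lambda^i\C^n$. By (d), $\Gr_VK$ is the complex of
graded modules on $T_xX$ that defines $\Gr^F_p\DR(\Sp M)$. If
$p-i>\reg_0\Sp M$, this complex is exact in degree $-i$, because a graded module
with zero stalk at the origin is zero.

Let $z\in K^{-i}$ be a cycle, and let $B\subset K^{-i}$ be the module of
boundaries. Correcting $z$ by boundaries, one step of $V$ at a time, we get
$z\in B+V^\chi K^{-i}$ for all $\chi$. By (e), $z\in B+\fm^aK^{-i}$ for all $a$.
Krull's intersection theorem gives $z\in B$.
\end{proof}

Let $W$ be a vector space with Euler field $\theta$. We call a mixed Hodge module
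on $W$ \emph{graded} if its filtered $\cD$-module comes, by extension of scalars,
from a module $N=\bigoplus_\chi N^\chi$ over the Weyl algebra, with $\theta+\chi$
nilpotent on $N^\chi$ and $F_pN=\bigoplus_\chi F_pN^\chi$. Specializations are
graded.

The sum $p+\chi$ below is, up to rounding and a shift, the Hodge index on the
Fourier transform studied in \cite{CD}. The proof uses only generic hyperplane
sections, as in the classical theory of Castelnuovo--Mumford regularity.

\begin{proposition}\label{pgraded}
Let $N$ be a graded mixed Hodge module on $W$ such that
$$F_pN^\chi=0\qquad\text{whenever }p+\chi<-c.\eqno(*)$$
Then $\reg_0\DD N\leq c$.
\end{proposition}

\begin{proof}
Put $M=\DD N$. We use induction on $n=\dim W$. If $n=0$, then $N=N^0$, and
$\Gr^F_pM$ is dual to $\Gr_{-p}^FN$, which vanishes for $p>c$.

Let $n\geq1$. The modules $M$ and $N$ have the same characteristic variety in
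$W\times W^*$. It has dimension at most $n$ and is stable under dilations of $W$.
Its part lying over $W\setminus\{0\}$ therefore projects to a subset of $W^*$ of
dimension at most $n-1$. Choose a nonzero linear form $t$ outside this subset.
The hyperplane $W'=\ker t$ is then noncharacteristic away from the origin. So
$\Gr_t^\beta M$ and $\Gr_t^\beta N$ are supported at $0$ for $0\leq\beta<1$.

Write $\theta=\theta'+t\partial_t$, where $\theta'$ is the Euler field of $W'$.
The filtration $V_tN$ is stable under $\theta$, so it is compatible with the
grading.

Let $0\leq\beta<1$, and let $v\in F_a\Gr_t^\beta N$ be a nonzero element killed
by the coordinates of $W'$. Then $v\theta'=0$, so $v$ is homogeneous of degree
$\beta$. Thus $F_aN^\beta\neq0$, and $(*)$ gives
\begin{equation}\label{eab}
a+\beta\geq-c .
\end{equation}
We apply this to the Hodge structures of the modules in (b), using (c).
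\begin{itemize}
\item If the Hodge structure of $\Gr^0_tM$ has $\Gr_p^F\neq0$, that of $\phi_1N$
has $\Gr^F_{-p}\neq0$. Then (\ref{eab}), with $a=-p$ and $\beta=0$, gives
$p\leq c$.
\item If the Hodge structure of $\bigoplus_{0<\beta<1}\Gr_t^\beta M$ has
$\Gr_p^F\neq0$, that of $\psi_{\neq1}N$ has $\Gr^F_{-p}\neq0$. Then (\ref{eab}),
with $a=-p-1$ and some $\beta\in(0,1)$, gives $p<c$.
\end{itemize}
Hence $\reg_0\Gr_t^\beta M\leq c$ for $0\leq\beta<1$.

By (c), the dual of $M'=\operatorname{coker}({\rm var})$ is
$N'=\ker({\rm can})\subset\psi_1N$. It is a graded mixed Hodge module on $W'$.
Since $t\partial_t+1$ is nilpotent on $\Gr_t^1N$, and
$F_p\psi_1N=F_{p-1}\Gr_t^1N$, the space $F_p(N')^\chi$ is a subquotient of
$F_{p-1}N^{\chi+1}$. So $N'$ satisfies $(*)$ with the same $c$. By induction
$\reg_0M'\leq c$, and Lemma \ref{lhyp} concludes the proof.
\end{proof}

\begin{proposition}\label{pmain}
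Let $M$ be a mixed Hodge module on $X$. If
$$F_p\DD M\subset V_x^{-p-c}\DD M\qquad\text{at $x$, for all }p,$$
then $\reg_xM\leq c$.
\end{proposition}

\begin{proof}
The graded module $N=\Sp\DD M$ satisfies $(*)$, and $\DD N\simeq\Sp M$ by (d).
Apply Proposition \ref{pgraded}, then Lemma \ref{lsp}.
\end{proof}

\section{The case of linear Jacobian type}

We return to the divisor $D$, on which we make no assumption until Lemma
\ref{llin}. We take for $X$ a small ball around $x$, with volume form $dx$, and
denote by $\iota:U\to X$ the inclusion.

Let $\cO_X(!D)$ be the left $\cD_X$-module of $\iota_!\Q_U[n]$. Its Hodge
filtration is indexed like that of $\cO_X(*D)$, so that $\Gr_0^F=\cO_U$ over $U$.
For the mixed Hodge modules
$$M=\iota_*\Q_U[n],\qquad N=\DD M=\iota_!\Q_U[n](n),$$
we then have
$$F_{p-n}M=\omega_X\otimes F_p\cO_X(*D),\qquad F_pN=\omega_X\otimes F_p\cO_X(!D).$$
Saito's direct image theorem gives (see \cite{MP1})
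\begin{equation}\label{edr}
\Gr^F_{-j}\DR(M)\simeq R\pi_*\Omega_Y^j(\log E)[n-j].
\end{equation}

\begin{notation}
For a filtered left module $L$, let $B(L)=\bigoplus_{i\geq0}L\,\partial_t^i$ be
its direct image by the graph of $f$, with
$F_pB(L)=\bigoplus_iF_{p-i}L\,\partial_t^i$. Put $s=-\partial_tt$. Let $V$ be the
Kashiwara--Malgrange filtration along $t=0$, with $s+\alpha$ nilpotent on
$\Gr_V^\alpha$. We write $B=B(\cO_X)$.
\end{notation}

As usual, $B$ embeds in $\cO_X[1/f,s]f^s$ by
$\partial_t^i\mapsto(-1)^is(s-1)\cdots(s-i+1)f^{s-i}$. Then $F_pB$ consists of
the elements of $B$ of degree at most $p$ in $s$. Since the $\alpha_i$ are
positive, $\cD_X[s]f^s\subset V^{>0}B$.

The surjection $\cO_X(!D)\to\cO_X$ has kernel supported on $D$. It therefore
identifies $V^{>0}B(\cO_X(!D))$ with $V^{>0}B$. Taking the coefficient of
$\partial_t^0$ in $B(\cO_X(!D))$, we obtain a $\cD_X$-linear map
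$$\varepsilon:V^{>0}B\longrightarrow\cO_X(!D),\qquad\text{with }
\varepsilon(sw)=0\text{ for all }w .$$
We put $u=\varepsilon(f^s)$. Its image in $\cO_X$ is $1$.

\begin{lemma}\label{lu}
\begin{enumerate}
\item For all $p$, we have $F_p\cO_X(!D)\subset\varepsilon(F_pV^{>0}B)$.
\item The section $dx\otimes u$ belongs to $V_x^nN$.
\item Every $\delta\in\Der(-\log D)$ kills $u$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of 1]
For an extension by zero, ${\rm can}$ is an isomorphism of mixed Hodge modules.
Together with (a), this gives \cite[3.2.3]{S1}
$$F_pB(\cO_X(!D))=\sum_{i\geq0}\partial_t^i\,F_{p-i}V^{>0}B(\cO_X(!D)).$$
Take the coefficient of $\partial_t^0$. The left side gives $F_p\cO_X(!D)$. On
the right only $i=0$ contributes, and this term maps into $F_pV^{>0}B$.
\end{proof}

\begin{proof}[Proof of 2]
By 1, $F_0\cO_X(!D)\subset\cO_Xu$. By strictness, $F_0\cO_X(!D)$ maps onto
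$\cO_X$. So it equals $\cO_Xu$, and the kernel $Q$ of $N\to\Q_X[n](n)$ satisfies
$F_0Q=0$. By (d) and strictness, $F_0\Gr_x^\chi N$ injects into
$\Gr_x^\chi\omega_X$. The latter is zero for $\chi<n$. Hence
$F_0N\subset V_x^nN$.
\end{proof}

\begin{proof}[Proof of 3]
If $\delta(f)=af$, then $\delta u=\varepsilon(s\,af^s)=0$.
\end{proof}

\begin{proposition}\label{pcrit}
Let $k$ be an integer such that
$$F_p\cO_X(!D)\subset F_{p+k}\cD_X\cdot u\qquad\text{at $x$, for all }p .$$
Then $R^q\pi_*\Omega^j_Y(\log E)_x=0$ for all $q>k$ and all $j$, and the Hodge
filtration of $\cO_X(*D)$ is generated at level $k$.
\end{proposition}

\begin{proof}
An operator of order $p+k$ lowers the index of $V_x$ by at most $p+k$. By Lemma
\ref{lu}, $F_pN\subset V_x^{n-p-k}N$. Proposition \ref{pmain}, with $c=k-n$,
gives $\reg_xM\leq k-n$.

By (\ref{edr}), $R^q\pi_*\Omega^j_Y(\log E)$ is $\mathcal H^{-i}\Gr_p^F\DR(M)$
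for $p=-j$ and $i=n-j-q$. Here $p-i=q-n$, which proves the vanishing. For $i=0$,
the bound on the regularity says that
$F_q\cO_X(*D)=F_1\cD_X\cdot F_{q-1}\cO_X(*D)$ for $q>k$.
\end{proof}

The next lemma is the standard comparison between $V$ and the modules
$\cD_X[s]f^{s+j}$; compare \cite{CNS,BD}.

\begin{lemma}\label{lb}
Put
$$\gamma(s)=\prod_{j\geq1}\ \prod_{\alpha_i>j}(s+\alpha_i-j),\qquad
\beta(s)=\prod_{\alpha_i<1}(s+\alpha_i).$$
Then $\deg\gamma=\rho$ and $\gamma(0)\neq0$, and the following hold at $x$.
\begin{enumerate}
\item $\gamma(s)V^{>0}B\subset\cD_X[s]f^s$.
\item $\beta(s)f^s\in V^1B$.
\item If all $\alpha_i<2$ and $m=\operatorname{mult}_{-1}b_f$, then $(s+1)^m$
kills $\Gr_V^1B$.
\end{enumerate}
\end{lemma}

\begin{proof}
The assertions on $\deg\gamma$ and $\gamma(0)$ are clear. For $j\in\mathbf Z$,
put $G^j=\cD_X[s]f^{s+j}=t^jG^0$. The quotient $G^j/G^{j+1}$ is killed by
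$b_f(s+j)$. We have $G^0\subset V^{>0}B$ and $G^1\subset V^{>1}B$. By finite
generation, $V^{>0}B\subset G^{-a}$ for some $a$, and so $V^{>a}B\subset G^0$.

For $j\geq1$, the quotient
$$(V^{>0}B\cap G^{-j})/(V^{>0}B\cap G^{-j+1})$$
is killed by $b_f(s-j)$. It is also a subquotient of $V^{>0}B/V^{>a}B$, where all
eigenvalues of $-s$ are positive. It is thus killed by
$\prod_{\alpha_i>j}(s+\alpha_i-j)$. Multiplying over $j$ gives 1.

The module $G^0/(G^0\cap V^1B)$ is a quotient of $G^0/G^1$ and a submodule of
$V^{>0}B/V^1B$. It is therefore killed by $\beta(s)$, which gives 2.

If all $\alpha_i<2$, the argument for 1, applied to $V^1B$, shows that
$V^1B\subset G^0$. Then $\Gr^1_VB$ is a subquotient of $G^0/G^1$ on which $s+1$
is nilpotent. This gives 3.
\end{proof}

The \emph{total order} on $\cD_X[s]$ gives weight one to $s$ and to each
$\partial_i$. The following reduction of symbols is well known; see
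\cite{CN1,N,Ma}.

\begin{lemma}\label{llin}
Suppose $D$ of linear Jacobian type. Every element of $F_pB\cap\cD_X[s]f^s$ can
be written $P(s)f^s$ with $P$ of total order at most $p$. The annihilator of
$f^s$ is generated by the operators $\delta-s\,\delta(f)/f$, for
$\delta\in\Der(-\log D)$.
\end{lemma}

\begin{proof}
Let $P$ have total order $m$ and symbol $\sigma(\xi,s)$. The coefficient of $s^m$
in $P(s)f^s$ is $f^{-m}\sigma(df,f)f^s$. If it vanishes, $\sigma$ is a relation
of the Rees algebra of $(f,\partial_1f,\dots,\partial_nf)$. By hypothesis,
$\sigma$ is then a combination of linear relations $\sum c_i\xi_i-as$, where
$\sum c_i\partial_if=af$. These are the symbols of the operators
$\sum c_i\partial_i-as$, which kill $f^s$. Subtracting the corresponding
combination of operators lowers the total order of $P$ and does not change
$P(s)f^s$. Both assertions follow by induction on $m$.
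\end{proof}

\begin{proof}[Proof of Theorem \ref{tlin}]
Let $w\in F_pV^{>0}B$. By Lemma \ref{lb}, $\gamma(s)w$ lies in
$F_{p+\rho}B\cap\cD_X[s]f^s$. By Lemma \ref{llin}, $\gamma(s)w=P(s)f^s$ with $P$
of total order at most $p+\rho$. Applying $\varepsilon$, we find
$$\gamma(0)\,\varepsilon(w)=P(0)\,u .$$
Since $\gamma(0)\neq0$, Lemma \ref{lu} gives
$F_p\cO_X(!D)\subset F_{p+\rho}\cD_X\cdot u$. Proposition \ref{pcrit} applies
with $k=\rho$.
\end{proof}

\begin{remark}
Tame, Saito-holonomic, strongly Euler-homogeneous divisors are of linear Jacobian
type \cite{W}. Theorem \ref{tlin} applies to all of them.
\end{remark}

\section{The generating level of a strongly Koszul free divisor}

In this section $D$ is a strongly Koszul free divisor. By K.~Saito's criterion,
we can choose a basis $\delta_1,\dots,\delta_n$ of $\Der(-\log D)$ with
$$\delta_1\wedge\dots\wedge\delta_n=f\,\partial_1\wedge\dots\wedge\partial_n .$$
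Write $\delta_i(f)=a_if$ and $[\delta_i,\delta_j]=\sum_lc_{ij}^l\delta_l$. The
Lie derivative of the displayed identity along $\delta_i$ gives the formula of
Castro-Jim\'enez and Ucha \cite{CU}:
\begin{equation}\label{ediv}
\operatorname{div}\delta_i=a_i-\sum_jc_{ij}^j .
\end{equation}

We use two results of \cite{N}: the symbols of the $\delta_i$ form a regular
sequence, and $b_f(s)=\pm b_f(-s-2)$. By the second, all $\alpha_i$ are less than
$2$, so $-1$ is the only integer root. It follows that
$\cO_X(*D)=\cD_X[s]f^s/(s+1)\cD_X[s]f^s$ \cite{K}. With Lemma \ref{llin}, this
gives
$$\cO_X(*D)=\cD_Xf^{-1}\simeq\cD_X/\cD_X(\delta_1+a_1,\dots,\delta_n+a_n).$$

The next proposition uses the duality of logarithmic Spencer complexes
\cite{CU,CN2,N,Ma}, keeping track of the filtrations.

\begin{proposition}\label{pdual}
If $f^{-1}\in F_k\cO_X(*D)$, then $F_p\cO_X(!D)\subset F_{p+k}\cD_X\cdot u$ for
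all $p$.
\end{proposition}

\begin{proof}
Let $\mathcal R=\bigoplus_pF_p\cD_X\,\hbar^p$. Let $A$ be the Rees module of the
Hodge filtration of $\cO_X(*D)$, and let $A_{\rm ord}$ be that of the filtration
$F_p\cD_X\cdot f^{-1}$. By hypothesis, multiplication by $\hbar^k$ is a morphism
$$\mu:A_{\rm ord}\longrightarrow A$$
of degree $k$. It becomes the identity for $\hbar=1$.

For a graded left $\mathcal R$-module $L$, let $L^\vee$ be
$\mathcal Ext^n_{\mathcal R}(L,\mathcal R)$, made into a left module by
transposition. We shift the grading, independently of $L$, so that the Rees
module of $\cO_X$ is its own dual. The filtered module of the dual of a mixed
Hodge module is its filtered dual \cite{S1,S2}. Thus $A^\vee$ is the Rees module
of $(\cO_X(!D),F)$.

Consider the Spencer complex of the operators $\delta_i+a_i$, with terms
$\cD_X\otimes\Lambda^l\Der(-\log D)$ and with $\Lambda^l$ placed in order $l$.
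Its graded complex is the Koszul complex of a regular sequence. Its Rees complex
is therefore a graded free resolution of $A_{\rm ord}$. The last term has a
single generator, of degree $n$, exactly as in the Spencer resolution of $\cO_X$.
The entries of the last differential are
$$\pm\hbar\Bigl(\delta_i+a_i-\sum_jc_{ij}^j\Bigr),\qquad 1\leq i\leq n .$$
By (\ref{ediv}), their transposes are $\mp\hbar\delta_i$. Consequently
$$A_{\rm ord}^\vee=\mathcal R/\mathcal R(\hbar\delta_1,\dots,\hbar\delta_n),$$
with its generator in degree $0$.

The morphism $\mu^\vee:A^\vee\to A_{\rm ord}^\vee$ has degree $k$. For $\hbar=1$
it is an isomorphism
$$\cO_X(!D)\simeq\cD_X/\cD_X(\delta_1,\dots,\delta_n).$$
Let $e\in\cO_X(!D)$ correspond to the class of $1$. We have shown that
$F_p\cO_X(!D)\subset F_{p+k}\cD_X\cdot e$.

It remains to compare $e$ and $u$. By Lemma \ref{lu}, the $\delta_i$ kill $u$, so
some endomorphism of $\cO_X(!D)$ sends $e$ to $u$. Since $U$ is connected, all
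endomorphisms of $\cO_X(*D)$ are scalars. The same holds for its dual
$\cO_X(!D)$. Hence $u$ is a nonzero constant multiple of $e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tfree}]
If $f^{-1}\in F_k\cO_X(*D)$, Propositions \ref{pdual} and \ref{pcrit} give the
vanishing, and generation at level $k$.

We recall why $k=r$ is allowed \cite{CNS,BD}. By \cite[Theorem A$'$]{MP3},
evaluation at $s=-1$ maps $F_pV^1B$ onto $F_p\cO_X(*D)$. The polynomial $\beta$
of Lemma \ref{lb} has degree $r$, by the symmetry of $b_f$. Thus
$\beta(s)f^s\in F_rV^1B$, and $\beta(-1)f^{-1}\in F_r\cO_X(*D)$. Finally,
$\beta(-1)\neq0$.
\end{proof}

\begin{corollary}
The graded pieces $\underline\Omega^j_D$ of the Du Bois complex of $D$ satisfy
$H^i_x(\underline\Omega_D^j)=0$ for all $j$ and all $i<n-1-r$.
\end{corollary}

\begin{proof}
We have the distinguished triangle
$$R\pi_*\Omega_Y^j(\log E)(-E)\longrightarrow\Omega_X^j\longrightarrow
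\underline\Omega^j_D\stackrel{+1}{\longrightarrow}.$$
By Grothendieck duality, its first term is
$R\mathcal Hom(R\pi_*\Omega_Y^{n-j}(\log E),\omega_X)$. By Theorem \ref{tfree}
and local duality, the local cohomology of this term at $x$ vanishes in degrees
less than $n-r$. That of $\Omega^j_X$ vanishes in degrees less than $n$.
\end{proof}

Our last result gives a class of divisors for which the bound is attained. A free
divisor in $\C^n$ is \emph{linear} if $\Der(-\log D)$ has a basis of linear
vector fields. Then $\deg f=n$, and these fields span the Lie algebra of a
connected group $G\subset GL_n$ of dimension $n$. The complement $U$ is a single
orbit of $G$, with finite stabilizers \cite{GMNS}. The divisor is called
\emph{reductive} if $G$ is reductive.

\begin{proposition}\label{psharp}
Let $D$ be a strongly Koszul reductive linear free divisor. Its generating level
at the origin equals $r$, and also equals the number of positive roots of $G$.
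\end{proposition}

\begin{proof}
Let $\ell$ be the rank of $G$, so that $G$ has $(n-\ell)/2$ positive roots. The
cohomology of $G$ is an exterior algebra on $\ell$ classes, of degrees $2d_i-1$
and Hodge types $(d_i,d_i)$, with $\sum(2d_i-1)=n$. A finite subgroup acts
trivially on it, because $G$ is connected. So
$$H^n(U,\Q)=\Q(-a),\qquad a=(n+\ell)/2 .$$

Since $D$ is a cone, $H^n(U,\Q)$ is the stalk cohomology of
$M=\iota_*\Q_U[n]$ at $0$ in degree $0$. Thus $M$ has a quotient supported at $0$
with Hodge structure $\Q(-a)$. By strictness,
$\mathcal H^0\Gr^F_{-a}\DR(M)_0\neq0$. The generating level is therefore at least
$n-a=(n-\ell)/2$.

By Theorem \ref{tfree}, it remains to show that $r\leq(n-\ell)/2$. As $G$ is
reductive, there is a polynomial $f^*$ of degree $n$ with
$f^*(\partial)f^{s+1}=b^*(s)f^s$ and $\deg b^*=n$ \cite{Ki}. Hence
$\deg b_f\leq n$.

Let $m=\operatorname{mult}_{-1}b_f$. The weight filtration of the unipotent
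nearby cycles $\psi_1\Q_X[n]$ of $f$ is the monodromy filtration, centered at
$n-1$. By Lemma \ref{lb}, its weights are at most $n+m-2$. Since $M/\Q_X[n]$ is a
quotient of $\psi_1\Q_X[n](-1)$, the weights of $M$ are at most $n+m$. The
quotient of $M$ found above has weight $n+\ell$. Hence $m\geq\ell$, and
$r=(\deg b_f-m)/2\leq(n-\ell)/2$.
\end{proof}

\begin{remark}
The discriminant of binary cubics is a linear free divisor whose group is
isogenous to $GL_2$. Away from the origin it is smooth or has a transversal cusp,
so it is locally quasi-homogeneous. A product of $k$ copies in separate variables
is therefore a strongly Koszul reductive linear free divisor, and its group has
$k$ positive roots. This proves the assertions of Example 1. In particular, the
bound of Theorem \ref{tfree} is attained for every value of $r$.
\end{remark}

\end{document}
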